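\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mk}{\mathrm{mk}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Metric spectral triples and matrix approximations\\ for separable $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every $K$-homology class of a separable unital $C^*$-algebra contains a spectral triple whose Connes distance induces the weak$^*$ topology on the state space. This can be arranged without loss of $p$-summability or $\theta$-summability. We also prove that a quantum metric space given by a spectral triple is a limit of full matrix algebras, for the dual Gromov--Hausdorff propinquity, if and only if its $C^*$-algebra is MF.
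\end{abstract}
{\bf AMS Subject Classification No.:} 58B34, 46L87, 46L05\\
{\bf Keywords.} Spectral triples, compact quantum metric spaces, MF algebras.

\section{Introduction}

A spectral triple defines a distance between states (\cite{Co}), but its axioms do not force this distance to be finite or to give the right topology. The triple is called \emph{metric} if the distance induces the weak$^*$ topology, a condition singled out by Rieffel (\cite{R1}). Every separable unital $C^*$-algebra has spectral triples (\cite{BJ}). It also has seminorms with the right metric behaviour (\cite{R2}), though these need not obey the Leibniz rule. Triples that are metric have been found one class of algebras at a time: commutative and AF algebras (\cite{CI2,CI1}), algebras of hyperbolic and of nilpotent groups (\cite{OR,CR}), certain crossed products and extensions (\cite{BMR,HSWZ,HZ}), and the Podle\'s sphere (\cite{AK}); see \cite{JL} for recent work in free probability. To our knowledge it has remained open whether every separable unital $C^*$-algebra has one.

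In \cite{CP}, Chakraborty and Pal use a torus symmetry to make the Dirac operator on the quantum $SU(2)$ diagonal. The generators move a basis vector only to its neighbours, so boundedness of commutators becomes a bound on differences of neighbouring eigenvalues. Their solution is assembled from a number operator $N$ and a sign $S$. The present article uses a similar bound on differences where there is no symmetry. In section~2 we grade the cyclic spaces of \emph{two} states by word length. If the states have the same moments up to order $2R$, the two gradings can be matched up to level $R$. An operator of the form $(R-N)_+\otimes S$ then has commutators bounded independently of $R$, and it forces the two states to lie at distance $O(1/R)$.

In section~3 we add such operators to an arbitrary faithful spectral triple. The result is metric, has the same $K$-homology class, and has nearly the same eigenvalue growth. This answers the existence question affirmatively, in every $K$-homology class (theorem~\ref{exist}).

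Section~4 concerns a second question: which quantum metric spaces are limits of matrix algebras? Known limits include the sphere (\cite{R3}), the quantum tori (\cite{L4}) and all compact metric spaces (\cite{AL}). The most general result we know for the propinquity is Latr\'emoli\`ere's (\cite{L3}). It covers nuclear quasidiagonal algebras, with finite dimensional approximants that satisfy a weakened Leibniz rule. (For operator systems, where products are ignored, see \cite{KL}.) We show that for metrics given by spectral triples the exact condition is the MF property of \cite{BK}, and that the approximants can be taken to be finite spectral triples over full matrix algebras (theorem~\ref{matrix}). The last section has some examples.

We now fix terminology. Throughout, $A$ is a separable unital $C^*$-algebra with state space $S(A)$, and representations are unital. If $\pi$ is a representation on $H$ and $D$ is self-adjoint on $H$, put $L_D(a)=\|[D,\pi(a)]\|$ when $\pi(a)$ preserves the domain of $D$ and the commutator is bounded, and $L_D(a)=\infty$ otherwise. One has (see \cite[3.2.55]{BR})
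\begin{equation}\label{flow}
L_D(a)=\sup_{t\neq0}|t|^{-1}\|[e^{itD},\pi(a)]\|.
\end{equation}
A \emph{spectral triple} $(\cla,H,D)$ consists of such $\pi$ and $D$, with $D$ of compact resolvent, and a dense unital $*$-subalgebra $\cla\subseteq A$ on which $L_D$ is finite. It is \emph{faithful} if $\pi$ is. We write $n_D(\lambda)$ for the number of eigenvalues of $|D|$ in $[0,\lambda]$, with multiplicity.

A densely finite seminorm $L:A\to[0,\infty]$ with $L(1)=0$ is a \emph{Lip-norm} if
\[
\mk_L(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|: a=a^*,\ L(a)\leq1\}
\]
is a finite metric that induces the weak$^*$ topology on $S(A)$. The triple is \emph{metric} if $L_D$ is a Lip-norm. The supremum here runs over $A$ and not merely over $\cla$, which is the stronger of the two definitions in use.

\begin{rmrk}\label{type}\rm
Say that $L$ is of \emph{commutator type} if $L(a)=\sup_i\|[T_i,\rho_i(a)]\|$ for some family of representations $\rho_i$ and bounded self-adjoint operators $T_i$. Such an $L$ is lower semicontinuous and satisfies $L(ab)\leq L(a)\|b\|+\|a\|L(b)$. By (\ref{flow}), every $L_D$ is of commutator type: use $\pi\oplus\pi$ and the off-diagonal matrices with entries $t^{-1}e^{\pm itD}$. The same trick covers the Lipschitz seminorm of a compact metric space and the seminorms $\sup_{g\neq e}\|\alpha_g(a)-a\|/\ell(g)$ of \cite{R1}.
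\end{rmrk}

\section{Diagonal operators and approximate intertwiners}

Let $B$ be a unital $C^*$-algebra and $X\subseteq B$ a finite set of self-adjoint elements. Let $B_m$ be the span of the products of at most $m$ elements of $X$, with $B_0=\bbc1$. Given a representation $\rho$ and a unit vector $\xi$, put $H_m=\rho(B_m)\xi$ and $H_{-1}=0$, and let $Q_m$ be the projection onto $H_m\ominus H_{m-1}$. This grading goes back to \cite{Co,V}; see also \cite{OR}.

Each $x\in X$ is self-adjoint and maps $H_m$ into $H_{m+1}$, so $Q_l\rho(x)Q_m=0$ for $|l-m|>1$. For a real sequence $(d_m)$, the diagonal operator $D=\sum d_mQ_m$ therefore satisfies
\[
[D,\rho(x)]=\sum_{m\geq0}(d_{m+1}-d_m)\bigl(Q_{m+1}\rho(x)Q_m-Q_m\rho(x)Q_{m+1}\bigr).
\]
In each of the two sums, the terms have orthogonal initial spaces and orthogonal ranges. We get the following counterpart of the difference conditions of \cite{CP}:
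\begin{equation}\label{diff}
\|[D,\rho(x)]\|\leq 2\|x\|\,\sup_m|d_{m+1}-d_m|,\qquad x\in X.
\end{equation}

Now let $\rho,\sigma$ be two representations, and let $\xi\in H_\rho$, $\eta\in H_\sigma$ be unit vectors with vector states $\varphi,\psi$. For $W:H_\rho\to H_\sigma$, write
\[
\partial_aW=W\rho(a)-\sigma(a)W,\qquad
\widehat W=\begin{pmatrix}0&W^*\\ W&0\end{pmatrix}.
\]
We say that $W$ \emph{joins} $\xi$ to $\eta$ if it is a finite rank contraction with $W\xi=\eta$. Then also $W^*\eta=\xi$, so that $\langle\eta,(\partial_aW)\xi\rangle=\varphi(a)-\psi(a)$. Thus for self-adjoint $a$,
\begin{equation}\label{join}
|\varphi(a)-\psi(a)|\leq\|\partial_aW\|=\|[\widehat W,(\rho\oplus\sigma)(a)]\|.
\end{equation}

\begin{lmma}\label{exact}
Let $R\geq1$ be an integer and suppose that $\varphi=\psi$ on $B_{2R}$. Then there is a $W$ joining $\xi$ to $\eta$ with $\|\partial_xW\|\leq2\|x\|/R$ for all $x\in X$.
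\end{lmma}
\prf
By hypothesis, $\rho(b)\xi\mapsto\sigma(b)\eta$, $b\in B_R$, is a well defined isometry on $H_R$. Extend it by zero to a partial isometry $V$. For $x\in X$ we have $V\rho(x)=\sigma(x)V$ on $H_{R-1}$. Put
\[
h=\sum_{m=0}^{R}(1-m/R)\,Q_m,\qquad W=Vh.
\]
Then $W$ joins $\xi$ to $\eta$. The range of $h$ lies in $H_{R-1}$, so $\sigma(x)W=V\rho(x)h$. Hence $\partial_xW=V[h,\rho(x)]$, and (\ref{diff}) applies.\qed

If $H_R$ is identified with its image under $V$, then $R\widehat W$ becomes $(R-N)_+\otimes S$, where $N=\sum mQ_m$ and $S$ exchanges the two copies. The sign $S$ fails to commute with the generators only at level $R$, where the other factor vanishes.

Let $E$ be a finite dimensional real subspace of $B_{sa}$ containing $1$. The Hahn--Banach theorem and the Jordan decomposition of hermitian functionals give, for self-adjoint $a$,
\begin{equation}\label{HB}
\dist(a,E)=\tfrac12\sup\{\varphi(a)-\psi(a):\varphi,\psi\in S(B),\ \varphi|_E=\psi|_E\}.
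\end{equation}
Lemma~\ref{exact} therefore yields a version of Jackson's approximation theorem for an arbitrary $C^*$-algebra.

\begin{crlre}
Let $X$ consist of contractions. Let $L_X(a)$ be the supremum of $\|[T,\rho(a)]\|$ over all representations $\rho$ and bounded self-adjoint $T$ with $\|[T,\rho(x)]\|\leq1$ for $x\in X$. Then $\dist(a,B_{2R})\leq L_X(a)/R$ for every self-adjoint $a\in B$.
\end{crlre}
\prf
Take $T=\frac R2\widehat W$ in (\ref{join}), and use (\ref{HB}).\qed

We shall need lemma~\ref{exact} for states that agree only approximately.

\begin{lmma}\label{stable}
Let $\Omega\subseteq B_{sa}$ be compact and $\eps>0$. There are a finite set $\clg\subseteq B_{sa}$ and $\delta>0$ with the following property. For all $\rho,\sigma,\xi,\eta$ as above with $|\varphi(g)-\psi(g)|\leq\delta$ for $g\in\clg$, there is a $W$ joining $\xi$ to $\eta$ such that $\|\partial_xW\|\leq\eps$ for all $x\in\Omega$.
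\end{lmma}
\prf
Let $r\geq1$ bound the norms on $\Omega$. Take for $X$ a finite $\eps/8$-net in $\Omega$, choose an integer $R\geq8r/\eps$, and let $\clg$ be a basis of the self-adjoint part of $B_{2R}$. On that space $\varphi-\psi$ has norm at most $C\delta$, where $C$ depends only on $\clg$, and it vanishes at $1$. Extend it to $B$ with the same norm and take the Jordan decomposition. This gives states $\varphi',\psi'$ and $0\leq s\leq C\delta$ with
\[
\varphi+s\varphi'=\psi+s\psi'\quad\mbox{on }B_{2R}.
\]
Let $\xi',\eta'$ be the GNS vectors of $\varphi',\psi'$. Apply lemma~\ref{exact} to the unit vectors $(1+s)^{-1/2}(\xi\oplus\sqrt s\,\xi')$ and $(1+s)^{-1/2}(\eta\oplus\sqrt s\,\eta')$. Let $W_0:H_\rho\to H_\sigma$ be the corner of the resulting operator. It is a finite rank contraction, and
\[
\|\partial_xW_0\|\leq\eps/4\quad(x\in X),\qquad \|W_0\xi-\eta\|\leq\sqrt s,\qquad\|W_0^*\eta-\xi\|\leq\sqrt s.
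\]
Let $P_\xi,P_\eta$ be the projections onto $\bbc\xi,\bbc\eta$, and put
\[
W=|\eta\rangle\langle\xi|+(1-P_\eta)W_0(1-P_\xi).
\]
Then $W$ joins $\xi$ to $\eta$. Also $W_0-W=|W_0\xi-\eta\rangle\langle\xi|+P_\eta W_0(1-P_\xi)$ has norm at most $2\sqrt s$. For $x\in\Omega$ we conclude that $\|\partial_xW\|\leq\eps/4+\eps/4+4r\sqrt{C\delta}$, which is at most $\eps$ when $\delta$ is small.\qed

\begin{rmrk}\rm
The operator $h$ is an explicit term of a quasicentral approximate unit in the sense of \cite{Ar}. What matters below is that $\clg$ and $\delta$ do not depend on the representations or on the vectors.
\end{rmrk}

\section{Metric spectral triples}

Let $(\cla,H,D_0)$ be a faithful spectral triple, even or odd, with representation $\pi$. Assume that $\cla$ is generated as a unital algebra by self-adjoint elements $x_1,x_2,\ldots$. We write $\pi$ and $D_0$ also for their finite multiples.

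For $m\geq1$, let $\clg_m,\delta_m$ be given by lemma~\ref{stable} for $\Omega=\{x_1,\ldots,x_m\}$ and $\eps=1/m$. The set
\[
U_m=\{(\varphi,\psi)\in S(A)\times S(A):|\varphi(g)-\psi(g)|<\delta_m\mbox{ for }g\in\clg_m\}
\]
is a weak$^*$ open neighbourhood of the diagonal. Since $\pi$ is faithful, the vector states of its finite multiples are weak$^*$ dense in $S(A)$. So each $U_m$ contains a dense sequence of pairs of such states. List the pairs for all $m$ by a single index $k\geq1$. The $k$th pair belongs to the sequence chosen in $U_{m_k}$, and is given by unit vectors $\xi_k,\eta_k\in H^{l_k}$.

Let $W_k$ join $\xi_k$ to $\eta_k$ as in lemma~\ref{stable}. On $H_k=H^{2l_k}$, put
\[
T_k=m_k\widehat{W}_k,\qquad S_k=D_0+T_k.
\]
Given numbers $c_k\geq k$, define
\begin{equation}\label{dirac}
D_k=\begin{pmatrix}0&c_k-iS_k\\ c_k+iS_k&0\end{pmatrix}\ \mbox{ on }H_k\oplus H_k,
\qquad D=D_0\oplus\bigoplus_{k\geq1}D_k.
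\end{equation}
Call the total Hilbert space $\widetilde H$. In the even case, grade $H_k\oplus H_k$ by $1\oplus(-1)$. The blocks $D_k$ take the place of the two dimensional blocks, one for each pair of points, that Christensen and Ivan use for commutative algebras in \cite{CI2}.

\begin{ppsn}\label{metric}
$(\cla,\widetilde H,D)$ is a metric spectral triple.
\end{ppsn}
\prf
Each $S_k$ is self-adjoint with compact resolvent, and $D_k^2=(c_k^2+S_k^2)\oplus(c_k^2+S_k^2)$. As $c_k\to\infty$, the operator $D$ has compact resolvent. The constants $c_k$ drop out of commutators, so
\begin{equation}\label{LD}
L_D(a)=\max\Bigl\{L_{D_0}(a),\ \sup_kL_{S_k}(a)\Bigr\},\qquad a\in A.
\end{equation}
If $j\leq m_k$, then $\|[T_k,\pi(x_j)]\|\leq1$. If $j>m_k$, then $\|[T_k,\pi(x_j)]\|\leq2m_k\|x_j\|\leq2j\|x_j\|$. Hence $L_D(x_j)<\infty$ for every $j$, and $L_D$ is finite on $\cla$.

Let $a\in A$ be self-adjoint with $L_D(a)\leq1$. Since $T_k=S_k-D_0$, equation (\ref{LD}) gives $\|[T_k,\pi(a)]\|\leq2$ for all $k$. By (\ref{join}), $|\varphi(a)-\psi(a)|\leq2/m$ for a dense set of pairs in $U_m$. By continuity this holds on all of $U_m$. Thus
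\[
\mk_{L_D}\leq2/m\quad\mbox{on }U_m.
\]
The segment between any two states can be cut into finitely many steps lying in $U_1$, so $\mk_{L_D}$ is finite. It separates states because $\cla$ is dense. The displayed bound shows that the identity map from the weak$^*$ topology to the metric topology is continuous. The first is compact and the second is Hausdorff, so they coincide.\qed

\begin{lmma}\label{class}
$D$ and $D_0$ define the same class in $K$-homology.
\end{lmma}
\prf
The operator $D'=\bigoplus_{k\geq1}D_k$ is invertible. By \cite{BJ}, $F=D'|D'|^{-1}$ commutes with $A$ modulo compacts. Let $\Sigma$ exchange the two copies of $H_k$, for every $k$. It is an odd self-adjoint unitary that commutes with $A$, and
\[
F\Sigma+\Sigma F=\bigoplus_k2c_k|D_k|^{-1}\geq0.
\]
As in \cite{CS}, the operators $F_t=(\cos t)F+(\sin t)\Sigma$, $0\leq t\leq\pi/2$, satisfy $F_t^2\geq1$. So $F_t|F_t|^{-1}$ is an operator homotopy from $F$ to the degenerate module $\Sigma$. Hence the class of $D'$ is zero, in either parity.\qed

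\begin{lmma}\label{count}
Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. The $c_k$ can be chosen so that $n_{D_0}\leq n_D\leq\omega\,n_{D_0}$.
\end{lmma}
\prf
The first inequality is clear. Intersect $\ker T_k$ with the spectral subspace of $|S_k|$ for $[0,\lambda]$. On this intersection $\|D_0v\|\leq\lambda\|v\|$, so the min-max principle gives
\[
n_{S_k}(\lambda)\leq2l_k\,n_{D_0}(\lambda)+\mathrm{rank}\,T_k.
\]
Put $C_k=4l_k+2\,\mathrm{rank}\,T_k$. Choose $c_k\geq k$ increasing, with $n_{D_0}(c_k)\geq1$ and $\omega(c_k)\geq1+C_1+\cdots+C_k$. Then $n_{D_k}(\lambda)=0$ for $\lambda<c_k$, and $n_{D_k}(\lambda)\leq C_kn_{D_0}(\lambda)$ for $\lambda\geq c_k$. Now sum over $k$.\qed

\begin{thm}\label{upgrade}
Let $(\cla,H,D_0)$ be a faithful spectral triple with $\cla$ countably generated, and let $\omega$ be as above. There is a metric spectral triple $(\cla,\widetilde H,D)$, of the same parity and $K$-homology class, with $n_{D_0}\leq n_D\leq\omega\,n_{D_0}$.

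In particular, $D$ can be chosen with the same spectral dimension as $D_0$, to be $\theta$-summable if $D_0$ is, and to satisfy $\mathrm{Tr}\,(1+D^2)^{-p/2}<\infty$ for a given $p$ if $D_0$ does.
\end{thm}
\prf
The first part is proposition~\ref{metric} with lemmas~\ref{class} and~\ref{count}. Any $\omega\leq1+\log(1+\lambda)$ preserves the spectral dimension and $\theta$-summability. The trace is finite exactly when $\int_1^\infty n_D(\lambda)\lambda^{-p-1}d\lambda$ is. If this integral converges for $D_0$, it still converges after a sufficiently slowly growing $\omega$ is inserted.\qed

\begin{thm}\label{exist}
Let $A$ be a separable unital $C^*$-algebra and $\cla$ a countably generated dense unital $*$-subalgebra. Every class in $K^0(A)$ or $K^1(A)$ is represented by a metric spectral triple over $\cla$.
\end{thm}
\prf
Represent the class by a Fredholm module with a unital representation, and add a degenerate module to make the representation faithful. By the theorem of Baaj and Julg, there is a spectral triple over $\cla$ with this representation and this class. (See \cite{BJ} or \cite[\S17.11]{Bl}; the construction starts from an arbitrary total sequence in $A$, which we take to span $\cla$.) Apply theorem~\ref{upgrade}.\qed

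\begin{rmrk}\rm
The theorem does not decide whether a particular $D_0$ is metric. We make no claim that $D$ inherits equivariance or regularity. Because of the factor $\omega$, we also do not claim that a bound $n_{D_0}(\lambda)=O(\lambda^p)$ passes to $D$.
\end{rmrk}

\section{Approximation by matrix algebras}

We recall the dual propinquity, in the form given in \cite{L2}. A \emph{Leibniz space} is a unital $C^*$-algebra with a lower semicontinuous Lip-norm $L$ on its self-adjoint part, such that $L$ of the Jordan product $(ab+ba)/2$ and of the Lie product $(ab-ba)/2i$ is at most $L(a)\|b\|+\|a\|L(b)$. A \emph{tunnel} between two Leibniz spaces is a third one, $(C,L_C)$, with unital $*$-epimorphisms onto both, for which the two given Lip-norms are the quotients of $L_C$. Its \emph{extent} is the least $\eps$ such that every state of $C$ is within $\eps$, for $\mk_{L_C}$, of each of the two state spaces. The \emph{dual propinquity} is the infimum of the extents of all tunnels.

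The algebra $A$ is \emph{MF} if it embeds in $\prod M_n/\bigoplus M_n$ for some full matrix algebras $M_n=M_{k_n}(\bbc)$ (\cite{BK}). Until theorem~\ref{matrix}, we assume that $A$ is MF and that $L$ is a Lip-norm of commutator type on $A$.

Let $B\subseteq\prod M_n$ be the preimage of $A$. Let $\theta:B\to A$ be the quotient map and $\sigma_n:B\to M_n$ the coordinate maps. We may assume that the embedding is unital and that
\begin{equation}\label{strong}
\lim_n\|\sigma_n(x)\|=\|\theta(x)\|,\qquad x\in B.
\end{equation}
To arrange this, cut down by a projection lifting the unit of $A$, and then replace the $n$th coordinate by the block sum of the coordinates $n,\ldots,n'$ with $n'$ large enough.

Let $M_n$ act on the first factor of $K_n=\bbc^{k_n}\otimes\ell^2$. Every state of $M_n$ is a vector state there. We identify finite multiples of the module $K_n$ with $K_n$.

\begin{lmma}\label{states}
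Let $\clg\subseteq B_{sa}$ be finite and $\delta>0$. For all large $n$, each $\varphi\in S(A)$ admits a $\mu\in S(M_n)$ with $|\varphi(\theta(g))-\mu(\sigma_n(g))|\leq\delta$ for $g\in\clg$, and each $\mu$ admits such a $\varphi$.
\end{lmma}
\prf
The points $(\mu(\sigma_n(g)))_{g\in\clg}$ form a compact convex subset of $\bbr^\clg$. Its support function takes $(t_g)$ to the maximum of the spectrum of $\sigma_n(\sum t_gg)$. By (\ref{strong}), these functions converge to the corresponding one for $\theta$. They are uniformly Lipschitz, so the convergence is uniform on the unit sphere. Hence the convex sets converge in the Hausdorff metric.\qed

\begin{lmma}\label{move}
Let $\rho$ be a representation of $A$ on a separable Hilbert space. There are contractions $V_n:H_\rho\to K_n$ such that $V_n^*V_n\to1$ strongly and
\[
\|V_n\rho(\theta(x))-\sigma_n(x)V_n\|\to0,
\]
uniformly for $x$ in compact subsets of $B$.
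\end{lmma}
\prf
Write $\rho=\bigoplus\rho_i$, where $\rho_i$ has a cyclic unit vector $\xi_i$. Choose increasing finite sets $\Omega_m$ with union dense in $B_{sa}$, and fix $m$. For all large $n$, lemmas~\ref{stable} and~\ref{states} give contractions $W_i:H_{\rho_i}\to K_n$, $i\leq m$, with $W_i^*W_i\xi_i=\xi_i$ and $\|\partial_xW_i\|\leq1/m$ on $\Omega_m$. Let $V_n$ be their direct sum, extended by zero, and let $m$ tend to infinity slowly with $n$.

The intertwining property then holds on a total subset of $B$. By equicontinuity it holds uniformly on compact sets. Consequently $V_n^*V_n$ asymptotically commutes with $\rho(A)$. It also fixes each $\xi_i$ for large $n$, so it tends to $1$ strongly.\qed

Fix $\varphi_0\in S(A)$ and put $\Omega_A=\{a=a^*:L(a)\leq1,\ \varphi_0(a)=0\}$. This set is closed, and it is compact by the Arzel\`a--Ascoli theorem on $S(A)$. The map $\theta:B_{sa}\to A_{sa}$ has a continuous section by the Bartle--Graves theorem. So there is a compact $\Omega\subseteq B_{sa}$ with $\theta(\Omega)=\Omega_A$. Let $r\geq1$ bound the norms on $\Omega$.

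Call a self-adjoint operator $T$ on $K_n$ \emph{admissible} if $\|T\|\leq n$ and $\|[T,\sigma_n(x)]\|\leq1$ for all $x\in\Omega$. Define
\[
L_n(b)=\sup\{\|[T,b]\|:T\mbox{ admissible}\},\qquad b\in M_n.
\]
This is a finite seminorm. For unit vectors $\xi,\eta$ and $W=|\eta\rangle\langle\xi|$, the operator $\widehat W/2r$ is admissible. So (\ref{join}) gives
\begin{equation}\label{diam}
\dist(b,\bbr1)\leq rL_n(b),\qquad b=b^*.
\end{equation}
In particular $L_n$ is a norm on $M_n/\bbc1$.

Compression to $\bbc^{k_n}\otimes\bbc^l$ preserves admissibility, and the compressed operators suffice to compute $L_n$. By compactness of the unit sphere of $M_n/\bbc1$, a finite direct sum $D_n$ of them satisfies
\begin{equation}\label{finite}
L_{D_n}\leq L_n\leq(1+1/n)L_{D_n}.
\end{equation}
Thus $D_n$ defines a metric spectral triple over $M_n$ on a finite dimensional Hilbert space, and $L_{D_n}\leq1$ on $\sigma_n(\Omega)+\bbr1$. The main point is that there are essentially no other elements in the unit ball.

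\begin{ppsn}\label{balls}
As $n\to\infty$,
\[
\sup\{\dist(b,\sigma_n(\Omega)+\bbr1): b=b^*\in M_n,\ L_{D_n}(b)\leq1\}\to0.
\]
\end{ppsn}
\prf
By (\ref{diam}) and (\ref{finite}), it is enough to consider self-adjoint $b_n\in M_n$, given for infinitely many $n$, with $L_n(b_n)\leq1$ and $\|b_n\|\leq r$, and to show that the distance tends to zero along a subsequence.

We first find a limit for the $b_n$. Let $\eps>0$, and take $\clg,\delta$ from lemma~\ref{stable} for $\Omega$ and $\eps$. Choose a finite dimensional real subspace $E\subseteq B_{sa}$ containing $1$, such that $\theta$ is injective on $E$ and $\clg\subseteq E+\ker\theta$. Let $n\geq1/\eps$ be large, and let $\mu,\nu$ be states of $M_n$ that agree on $\sigma_n(E)$. Since $\sigma_n\to0$ pointwise on $\ker\theta$, they differ by at most $\delta$ on $\sigma_n(\clg)$.

Lemma~\ref{stable} now joins vectors representing $\mu$ and $\nu$ by a $W$ for which $\widehat W/\eps$ is admissible. Hence $|\mu(b_n)-\nu(b_n)|\leq\eps$ by (\ref{join}). By (\ref{HB}) there is $e_n\in E$ with $\|b_n-\sigma_n(e_n)\|\leq\eps$. The convergence (\ref{strong}) is uniform on the unit sphere of $E$, where $\theta$ is bounded below. So the $e_n$ are bounded and have a convergent subsequence.

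Taking $\eps=2^{-j}$ and a diagonal subsequence, we obtain $y_j\in B_{sa}$ with
\[
\limsup_n\|b_n-\sigma_n(y_j)\|\leq2^{-j}\quad\mbox{for all }j.
\]
By (\ref{strong}), the $\theta(y_j)$ form a Cauchy sequence. Let $a$ be its limit and $y\in B_{sa}$ a lift of $a$. Then $\|b_n-\sigma_n(y)\|\to0$ along the subsequence.

Next we show that $L(a)\leq1$. Otherwise there are $c>1$ and a pair $(T,\rho)$ in the family defining $L$ with $\|[T,\rho(a)]\|>c$. Restricting to a subspace that reduces $T$ and $\rho$, we may assume $H_\rho$ separable. With $V_n$ as in lemma~\ref{move},
\[
[V_nTV_n^*,\sigma_n(x)]-V_n[T,\rho(\theta(x))]V_n^*\to0
\]
in norm, uniformly on compact subsets of $B$. Applied to $\Omega$, this shows that $c^{-1}V_nTV_n^*$ is admissible for large $n$. Thus $\|[V_nTV_n^*,b_n]\|\leq c$. Applied to $y$, it then gives
\[
\limsup\|V_n[T,\rho(a)]V_n^*\|\leq c
\]
along the subsequence. Multiply by $V_n^*$ on the left and $V_n$ on the right, and take the strong limit. We get $\|[T,\rho(a)]\|\leq c$, a contradiction.

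So $a=\theta(x)+s1$ with $x\in\Omega$ and $s\in\bbr$, and $\|b_n-\sigma_n(x)-s1\|\to0$ along the subsequence.\qed

\begin{thm}\label{matrix}
Let $A$ be a separable unital $C^*$-algebra with a Lip-norm $L$ of commutator type, for instance that of a metric spectral triple. The following are equivalent.\\
\emph{(i)} $A$ is MF.\\
\emph{(ii)} There are metric spectral triples over full matrix algebras $M_n$, on finite dimensional Hilbert spaces, such that $(M_n,L_{D_n})\to(A,L)$ in the dual propinquity.\\
\emph{(iii)} $(A,L)$ is a limit of finite dimensional Leibniz spaces in the dual propinquity.\\
The implication from \emph{(iii)} to \emph{(i)} holds for every Leibniz space $(A,L)$.
\end{thm}
\prf
(i)$\Rightarrow$(ii). Take the $D_n$ constructed above, and fix $\eps>0$. Let $\rho$ be the universal representation of $A$. Let $\mathcal W_n$ be the set of contractions $W:H_\rho\to K_n$ with $\|W\rho(\theta(x))-\sigma_n(x)W\|\leq\eps$ for all $x\in\Omega$. Following the use of bridges in \cite{L1}, define on $C=A\oplus M_n$
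\[
J(a,b)=\sup_{W\in\mathcal W_n}\|W\rho(a)-bW\|,\qquad
L_C(a,b)=\max\Bigl\{L(a),\,L_{D_n}(b),\,\frac{J(a,b)}{2\eps}\Bigr\}.
\]
The seminorm $L_C$ is densely finite and lower semicontinuous, and it satisfies the Leibniz inequality. From here on all elements are self-adjoint and $n$ is large.

By lemmas~\ref{stable} and~\ref{states} and by (\ref{join}), each $\varphi\in S(A)$ has a partner $\mu\in S(M_n)$, and each $\mu$ has a partner $\varphi$, such that
\begin{equation}\label{partner}
|\varphi(a)-\mu(b)|\leq J(a,b)\leq2\eps L_C(a,b)\quad\mbox{for all }(a,b).
\end{equation}
If $L_C(a,b)\leq1$ and $\varphi_0(a)=0$, then $a\in\Omega_A$, and $\|b\|\leq r+2\eps$ by (\ref{partner}). So the unit ball of $L_C$ is relatively compact modulo scalars. Hence $L_C$ is a Lip-norm (\cite{R1}).

We check that its quotients are the given seminorms. If $L(a)\leq1$, write $a=\theta(x)+s1$ with $x\in\Omega$, and put $b=\sigma_n(x)+s1$. Then $L_{D_n}(b)\leq1$ and $J(a,b)\leq\eps$. Conversely, if $L_{D_n}(b)\leq1$, proposition~\ref{balls} gives $x\in\Omega$ and $s\in\bbr$ with $\|b-\sigma_n(x)-s1\|\leq\eps$. Then $a=\theta(x)+s1$ has $L(a)\leq1$ and $J(a,b)\leq2\eps$. In both cases $L_C(a,b)\leq1$, so $(C,L_C)$ is a tunnel.

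Every state of $C$ is a convex combination of a state of $A$ and a state of $M_n$. By (\ref{partner}), the extent is therefore at most $2\eps$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Take tunnels $(C_n,L_{C_n})$ of extent $\eps_n\to0$, with epimorphisms $p_n:C_n\to A$ and $q_n:C_n\to F_n$, where $F_n$ is finite dimensional. Testing on states, we find for self-adjoint $c\in C_n$ that
\begin{equation}\label{norms}
\|c\|-\eps_nL_{C_n}(c)\leq\min\{\|p_n(c)\|,\|q_n(c)\|\}.
\end{equation}
Let $\mathcal E$ be the complex span of the bounded sequences of self-adjoint $c_n\in C_n$ with $\sup_nL_{C_n}(c_n)<\infty$. The Leibniz inequalities make $\mathcal E$ a $*$-algebra. Applying (\ref{norms}) to $c_n^*c_n$ shows that $\|p_n(c_n)\|-\|q_n(c_n)\|\to0$ for every $(c_n)\in\mathcal E$.

Each self-adjoint $a$ with $L(a)<\infty$ has self-adjoint lifts $c_n$ with $L_{C_n}(c_n)\leq L(a)+1$, and these are bounded by (\ref{norms}). It follows that $a\mapsto(q_n(c_n))$ is well defined modulo $\bigoplus F_n$, and that it gives an isometric $*$-homomorphism on the span of these $a$. This extends to an embedding of $A$ in $\prod F_n/\bigoplus F_n$. Finally, embed each $F_n$ in a full matrix algebra.\qed

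Together with theorem~\ref{exist}, this identifies the $C^*$-algebras that occur as limits.

\begin{crlre}
A separable unital $C^*$-algebra underlies a Leibniz space in the closure of the full matrix algebras, for the dual propinquity, if and only if it is MF.
\end{crlre}

\section{Group algebras and the quantum $SU(2)$}

For finitely generated algebras, the grading of section~2 also supplies the initial operator $D_0$.

\begin{ppsn}
Let $\cla\subseteq A$ be a dense unital $*$-subalgebra generated by a finite set $X$ of self-adjoint elements. Then there is a $\theta$-summable metric spectral triple over $\cla$. If the span of the words of length at most $m$ has dimension $O(m^d)$, the triple can be chosen $p$-summable for all $p>d$.
\end{ppsn}
\prf
On the GNS space of a faithful state, put $D_0=\sum mQ_m$. By (\ref{diff}) this is a faithful spectral triple over $\cla$. The number $n_{D_0}(m)$ is at most the dimension in question, which is at most $(|X|+1)^m$. Apply theorem~\ref{upgrade}.\qed

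In particular, the full and the reduced $C^*$-algebra of every finitely generated group carry $\theta$-summable metric spectral triples over the group ring.

For a free group of finite rank at least two, the word length operator is already metric on the reduced algebra (\cite{OR}), and this algebra is MF (\cite{HT}). By theorem~\ref{matrix}, it is a limit of full matrix algebras with its word length metric. It is not nuclear, so it lies outside the scope of \cite{L3}.

Finally, consider $C(SU_q(2))$, $0<q<1$, with generators $\alpha,\beta$ and the operator $D_0=N\otimes S+I\otimes N$ of \cite{CP}. This triple is faithful, has nonzero class and satisfies $n_{D_0}(\lambda)=O(\lambda^2)$. It is not metric, because $\beta^*\beta$ is diagonal and so commutes with $D_0$. Theorem~\ref{upgrade} gives a metric triple over the same coordinate algebra, in the same class, which is $p$-summable for all $p>2$. (Metric triples on this algebra were obtained by a different method in \cite{HZ}.) On the other hand, $\alpha^*(\alpha\alpha^*)^{-1/2}$ is a non-unitary isometry, and no such element exists in a unital MF algebra. By theorem~\ref{matrix}, no Leibniz Lip-norm makes the quantum $SU(2)$ a limit of matrix algebras in the dual propinquity.

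\end{document}
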